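\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\title{\bf Faithfulness of the braid group actions on blocks of symmetric groups and of parabolic category $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exs}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ID}{\operatorname{Id}}
\newcommand{\HOM}{\operatorname{Hom}}
\newcommand{\END}{\operatorname{End}}
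\newcommand{\Br}{\operatorname{Br}}
\newcommand{\PBr}{\operatorname{PBr}}
\newcommand{\Tw}{\mathbf{T}}

\begin{document}
\maketitle

\begin{abstract}
We study which braids act trivially through the Rickard complexes of Chuang and Rouquier. We prove that, for every prime $p$, the affine braid group acts faithfully on the sum of the derived categories of the symmetric groups in characteristic $p$. More precisely, a nontrivial pure braid fails to act as a shifted Morita equivalence on every block with a given core and large enough weight. Faithfulness holds for any categorical action of $\widehat{\SL}_e$ with a highest weight object of positive level, with the possible exception of level one in characteristic zero. In finite type we determine the exact kernel of the pure braid group action on each integral block of parabolic category $\cO$ for $\mathfrak{gl}_N$.
\end{abstract}

\tableofcontents

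\section*{Introduction}
Chuang and Rouquier \cite{CR} attached to a categorical action of $\SL_2$ a derived equivalence, the Rickard complex, which lifts the simple reflection. For a categorical action of a Kac-Moody algebra one obtains an equivalence $\Theta_i$ for each simple root. Cautis and Kamnitzer \cite{CK} proved the braid relations for these equivalences in simply-laced type. The basic example is the action of the affine braid group of type $\widetilde A_{p-1}$ on
\begin{equation}\label{sym}
\bigoplus_{d\geq 0}D^b(\mk S_d\text{-mod}),\qquad \operatorname{char}\mk=p,
\end{equation}
whose generators were used in \cite{CR} to prove Brou\'e's conjecture for symmetric groups. A second example is the action of the ordinary braid group on sums of singular blocks of parabolic category $\cO$. Pure braids preserve each block and act on its Grothendieck group by a sign. We ask which of them act trivially on the derived category.

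The model for such a question is the theorem of Khovanov and Seidel \cite{KS} and Seidel and Thomas \cite{ST} that the braid group acts faithfully on the derived category of a zigzag algebra of type $A$; see also \cite{RZ}. It was extended to types $D$ and $E$ in \cite{BT} and to affine type $A$ in \cite{GTW}. It implies faithfulness for Rouquier complexes and for the cotangent bundle of the full flag variety (\cite{KT}, and \cite{Je} for all finite types). For a recent decategorified result we refer to \cite{KKOP}. The categorical results just listed all rest on a configuration of spherical objects. In \eqref{sym} they apply to the blocks of weight one, and such a block only detects a braid group on $p$ strands. In higher weight, and for general singular blocks of $\cO$, the Rickard complexes can be arbitrarily long and are not spherical twists.

Our first main result is that the action on \eqref{sym} is faithful (Theorem~\ref{symmetric}). We extend it to categorical actions of $\widehat{\SL}_e$ of any positive level (Theorem~\ref{affine}). Our second main result describes the kernel on an arbitrary integral block of parabolic category $\cO$ for $\mathfrak{gl}_N$. The block determines a partition of the set of strands, and a pure braid acts trivially exactly when its restriction to each part is the trivial braid (Theorem~\ref{catO}).

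The method is to find the spherical objects in a deformation. A cyclotomic Hecke algebra can be deformed so that its quiver is replaced by a cover. We choose the cover so that one block of the generic fibre is a zigzag algebra. On this block a braid acts through the subbraid formed by certain marked strands. If a complex has cohomology in a single degree on the special fibre, then the same is true on the generic fibre, and the theorem of Khovanov, Seidel and Thomas applies there. For $\mk S_d$ the generic fibres are Hecke algebras at roots of unity of order $p^s$. As $s$ grows, their blocks of weight one see longer and longer pieces of a periodic braid. The passage to covers by deformation is a known technique, see for instance \cite{Ma} and \cite{We}; what we add is its use for detecting braids.

Section~\ref{braids} contains the topology we need, and Section~\ref{actions} reduces the problem to cyclotomic Hecke algebras. The zigzag blocks are studied in Section~\ref{thin} and the deformation argument is given in Section~\ref{deform}. The main theorems are proved in Section~\ref{main}. Two questions are not settled here: faithfulness in level one over a field of characteristic zero, and the exact kernel on a single block of a symmetric group. We return to them in Section~\ref{open}.

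\section{Braid groups and subbraids}\label{braids}
\subsection{Definitions and conventions}
We treat two cases in parallel. In the {\it finite case} we have $I=\{1,\ldots,n-1\}$ and $\mg=\SL_n$. The set of {\it positions} is $\{1,\ldots,n\}$, and $\mathbb{A}=\mC^n$. In the {\it affine case} we have $I=\mZ/e$ with $e\geq 2$ and $\mg=\widehat{\SL}_e$. The set of positions is $\mZ$, and
\[
\mathbb{A}=\{(z_a)_{a\in\mZ}\mid z_a\in\mC,\ z_{a+e}=z_a+1\}.
\]
The Weyl group $W$ permutes the positions. The reflection $s_i$ exchanges $a$ and $a+1$ for every $a$ representing $i$. The positive real roots are the elements $\alpha_{ab}=\alpha_a+\cdots+\alpha_{b-1}$ for positions $a<b$, where $a\not\equiv b\bmod e$ in the affine case. To $\pm\alpha_{ab}$ we attach the hyperplane $z_a=z_b$. Let $M\subset\mathbb{A}$ be the complement of all these hyperplanes.

Let $\Br$ be the Artin group of $W$, with generators $\sigma_i$ for $i\in I$. For $e=2$ it is free of rank two. The kernel $\PBr$ of $\Br\rightarrow W$ is the {\it pure braid group}. We have $\Br=\pi_1(M/W)$ and $\PBr=\pi_1(M)$, where $\sigma_i$ performs the exchanges of $s_i$ by half-turns (see \cite{Ng} for the affine case). In particular, an affine braid is a periodic braid with infinitely many strands.

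Let $\beta\in\PBr$ and let $A$ be a set of $k<\infty$ positions. We denote by $\beta_A$ the ordinary pure braid on $k$ strands obtained by deleting all strands which do not start in $A$. If $\beta_A$ is a power of the full twist, then so is $\beta_{A'}$ for any $A'\subseteq A$.

\subsection{Long subbraids of a periodic braid}
\begin{lemma}\label{long}
In the affine case let $1\neq\beta\in\PBr$. There is an integer $L$ such that $\beta_A$ is not a power of the full twist whenever $A$ contains $L$ consecutive integers.
\end{lemma}

\begin{proof}
Let $M_j=\{(z_1,\ldots,z_j)\mid z_a-z_b\notin\mZ\text{ for }a\neq b\}$, so that $M_1=\mC$ and $M_e=M$. Forgetting $z_j$ is a fibration $M_j\rightarrow M_{j-1}$ with fibre $\mC\setminus S$, where $S=\{z_1,\ldots,z_{j-1}\}+\mZ$. Indeed, it is obtained by passing to covers from the fibration of \cite{FN} for $\mC/\mZ$.

Choose $j$ minimal such that the image of $\beta$ in $\pi_1(M_j)$ is nontrivial. This image is represented by a loop in which $z_1,\ldots,z_{j-1}$ are constant and $z_j$ runs through a noncontractible loop $\gamma$ in $\mC\setminus S$. Let $D$ be an open disc containing $\gamma$. Then $\gamma$ is noncontractible in $D\setminus S$, and hence in $\mC\setminus(S\cap D)$. The fundamental group of the latter space embeds in the pure braid group with one more strand, again by \cite{FN}. So $z_j$ and the finitely many points of $S\cap D$ form a nontrivial subbraid of $\beta$.

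Any long enough interval contains a translate of this finite set of strands by a multiple of $e$. Therefore $\beta_A\neq 1$. It also contains two strands $a$ and $a+e$. These have linking number zero, so $\beta_A$ is not a nonzero power of the full twist.
\end{proof}

\section{Categorical actions and Rickard complexes}\label{actions}
\subsection{Preliminaries}
Let $\mk$ be an algebraically closed field and $q\in\mk^\times$. Following \cite{HM}, we present the affine Hecke algebra with generators $T_r$, $X_r$, the usual braid and commutation relations, and
\[
(T_r-q)(T_r+1)=0,\qquad qX_{r+1}=T_rX_rT_r+T_r.
\]
For $q=1$ this is the degenerate affine Hecke algebra. For $q\neq 1$ the elements $1+(q-1)X_r$ are the usual generators. We regard $\{x\in\mk\mid x\neq qx+1\}$ as a quiver with arrows $x\rightarrow qx+1$. The component of $0$ consists of the quantum integers $[i]_q$, $i\in\mZ$. We identify it with $\mZ/e$, or with $\mZ$ if it is infinite, and call $e\in\{2,3,\ldots,\infty\}$ the {\it quantum characteristic}. A full subquiver $I$ defines a Kac-Moody algebra $\mg$, with simple roots $\alpha_i$ and coroots $h_i$. In the finite case we assume $e\geq n$.

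A {\it categorical action} of $\mg$ is understood as in \cite{CR} and \cite[Section 5.3]{Ro}. It is given by a $\mk$-linear abelian category $\cV=\bigoplus_\mu\cV_\mu$ of finite length with finite dimensional morphism spaces, biadjoint functors $E$ and $F$, and compatible actions of the affine Hecke algebras on the powers of $F$. The generalised eigenspaces of $X_1$ give decompositions $E=\bigoplus_{i\in I}E_i$ and $F=\bigoplus_{i\in I}F_i$. These functors are required to make the complexified Grothendieck group $[\cV]$ an integrable $\mg$-module with weight spaces $[\cV_\mu]$.

There are divided powers with $F_i^b\cong(F_i^{(b)})^{\oplus b!}$, and likewise for $E_i$. If $i\neq j$ are not adjacent, then $E_i$, $F_i$ commute with $E_j$, $F_j$ up to isomorphism. We shall use two consequences of \cite[Proposition 5.20]{CR}. If $S$ is simple, then $F_iS$ is zero or indecomposable. Moreover, the kernel of $[E_i]$ is spanned by classes of simple objects. Hence, if the simple module $V(\la)$ occurs in $[\cV]$, then $\cV_\la$ contains a {\it highest weight object}, that is, a simple object killed by $E$.

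Let $m=\langle\mu,h_i\rangle$. The {\it Rickard complex} $\Theta_i$ on $\cV_\mu$ has the terms
\begin{equation}\label{rickard}
F_i^{(b)}E_i^{(a)},\qquad b-a=m,\qquad\text{in degree }-\min(a,b).
\end{equation}
Its differential is induced by the counit $F_iE_i\rightarrow\ID$. This differs from the complex in \cite[Section 6.1]{CR} by a shift and by the naming of $E$ and $F$. By \cite[Theorem 6.4]{CR} it is an equivalence
\[
\Theta_i:\quad D^b(\cV_\mu)\longrightarrow D^b(\cV_{s_i\mu}).
\]
For a word $\beta$ in the $\sigma_i^{\pm1}$ let $\Theta_\beta$ be the corresponding composition.

By \cite{CK}, the $\Theta_i$ satisfy the braid relations for cyclotomic Hecke algebras and for parabolic category $\cO$; the graded lifts required there are provided by \cite{BK} and \cite{BLW}. Our choice of shifts does not affect this, since the same integers $m$ occur on both sides of a braid relation. The braid relations are only needed in Lemma~\ref{upper}. All our non-triviality statements are proved for every word representing the given braid.

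\begin{definition}
A pure braid $\beta$ is {\it exact in degree $d$ on $\cV_\mu$} if, for every $Y\in\cV_\mu$, the complex $\Theta_\beta Y$ has cohomology only in degree $d$.
\end{definition}

A braid which acts as the identity, or as a shifted Morita equivalence, is exact in some degree.

\subsection{Essential roots}
We call a real root $\alpha$ {\it essential} for a weight $\mu$ of $[\cV]$ if both $\mu+\alpha$ and $\mu-\alpha$ are weights. This notion is $W$-equivariant. Suppose that $\alpha_i$ is not essential for $\mu$. Then \eqref{rickard} has a single nonzero term, namely $F_i^{(m)}$ or $E_i^{(-m)}$, and it lies in degree zero. In this case $\Theta_i$ is an exact equivalence. The Rickard complex in the opposite direction is its adjoint, so $\Theta_i^2\cong\ID$ on $\cV_\mu$.

Let $M_\mu\supseteq M$ be the complement of the hyperplanes of the roots essential for $\mu$.

\begin{lemma}\label{upper}
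Assume that the $\Theta_i$ satisfy the braid relations. If $\beta\in\PBr$ becomes trivial in $\pi_1(M_\mu)$, then $\Theta_\beta\cong\ID$ on $D^b(\cV_\mu)$.
\end{lemma}

\begin{proof}
The kernel of $\pi_1(M)\rightarrow\pi_1(M_\mu)$ is normally generated by meridians of the hyperplanes of the inessential roots $\alpha$. Such a meridian is conjugate to $g^{-1}\sigma_i^2g$, where the image $w$ of $g$ in $W$ satisfies $w\alpha=\pm\alpha_i$. Since $\alpha_i$ is not essential for $w\mu$, the meridian acts trivially.
\end{proof}

\subsection{Reduction to cyclotomic Hecke algebras}
For a dominant weight $\la$ let $H_d^\la$ be the quotient of the affine Hecke algebra of rank $d$ by $\prod_{i\in I}(X_1-i)^{\langle\la,h_i\rangle}$, where $I$ is viewed as a subset of $\mk$. The roots of this polynomial are the {\it parameters}. Let $\cL(\la)$ be the sum, over all $d$, of the categories of finite dimensional $H_d^\la$-modules on which all $X_r$ have eigenvalues in $I$. Induction $F$ and restriction $E$ define a categorical action with $[\cL(\la)]\cong V(\la)$, see \cite{Ar}, \cite{Gr}, \cite{Kl}.

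We recall the universal property of $\cL(\la)$ (\cite[Section 5.1.2]{Ro}, together with \cite{KK} and \cite{BK}). Let $S\in\cV_\la$ be a highest weight object. Then there is an additive functor $\Psi$ from the projective objects of $\cL(\la)$ to $\cV$ which is a morphism of categorical actions and sends the $H_0^\la$-module $\mk$ to $S$.

\begin{lemma}\label{reduction}
Suppose that $\cV_\la$ contains a highest weight object and that $\beta$ is exact in degree $d$ on $\cV_\mu$. Then $\Theta_\beta P$ has cohomology only in degree $d$, for every projective $P\in\cL(\la)_\mu$.
\end{lemma}

\begin{proof}
The functor $\Psi$ extends to a functor from perfect complexes to $D^b(\cV)$. It commutes with the $\Theta_i$, and hence with their inverses. Let $C$ be a perfect complex representing $\Theta_\beta P$. Then $\Psi(C)\cong\Theta_\beta\Psi(P)$ has cohomology only in degree $d$. Let $r$ be the height of $\la-\mu$. Then $E^rC$ is the underlying complex of vector spaces of $C$, and $E^r\Psi(C)\cong S\otimes_\mk E^rC$. The claim follows because $E$ is exact.
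\end{proof}

\section{Thin weights and zigzag algebras}\label{thin}
In this section we work over an algebraically closed field $K$, which will later be the field of the generic fibre.

\subsection{The twist functors}
Let $k\geq 2$. The {\it zigzag algebra} $Z$ is the basic symmetric algebra with indecomposable projective modules $P_1,\ldots,P_{k-1}$ such that
\begin{equation}\label{cartan}
\dim\HOM(P_c,P_{c'})=
\begin{cases}
2&\text{if }c=c',\\
1&\text{if }|c-c'|=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The {\it twist} $\Tw_c$ is the complex of functors $P_c\otimes\HOM(P_c,-)\rightarrow\ID$, in degrees $-1$ and $0$. The twists define an action $\gamma\mapsto\Tw_\gamma$ of the braid group on $k$ strands, in which the full twist sends $P_c$ to $P_c[2k-2]$ (\cite{KS}, \cite{RZ}). We need the following form of the faithfulness theorem.

\begin{prop}[Khovanov-Seidel, Seidel-Thomas]\label{KST}
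Let $\gamma$ be a pure braid such that every $\Tw_\gamma P_c$ has cohomology only in degree $d$. Then $\gamma$ is a power of the full twist. If $d=0$, then $\gamma=1$.
\end{prop}

\begin{proof}
We deduce this from \cite[Theorem 2.18]{ST}, which says that a braid fixing each object of an $A_{k-1}$-configuration of $2$-spherical objects up to isomorphism is trivial.

Since $Z$ is self-injective, a module of finite projective dimension is projective. So $\Tw_\gamma P_c$ is a shifted indecomposable projective module. The twists act by reflections on the Grothendieck group of perfect complexes, and hence $\gamma$ acts trivially on it. Therefore $\Tw_\gamma P_c\cong P_c[-d]$.

Now grade $Z$ by path length, with the socle in degree two. A minimal complex of graded projective modules remains minimal after forgetting the grading. So in the graded category $\Tw_\gamma P_c$ is $P_c[-d]$ up to a grading shift. Taking total complexes turns the $P_c$ into an $A_{k-1}$-configuration of $2$-spherical objects, each of which is fixed by $\gamma$ up to shift. A twist does not change when its spherical object is shifted. Hence $\gamma\sigma_c\gamma^{-1}$ and $\sigma_c$ have the same effect on objects, and $\gamma$ is central by the quoted theorem. A central pure braid is a power of the full twist, and its exponent is determined by $d$.
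\end{proof}

\subsection{Thin weights}
We consider a category $\cL=\cL(\tilde\la)$ over $K$, with quiver $\tilde I$, Lie algebra $\tilde\mg$ and Weyl group $\tilde W$. We assume that a component of $\tilde I$, called {\it principal}, is identified with $\{1,\ldots,n-1\}$, with $\mZ$, or with $\mZ/N$ for some $N\geq3$. It defines positions and roots $\alpha_{ab}$ as in Section~\ref{braids}. The reflections of the other components fix all positions.

\begin{definition}
Let $A=\{a,\ldots,b\}$ be an interval of $k\geq 2$ positions such that the roots $\alpha_a,\ldots,\alpha_{b-1}$ span a root system $\Phi$ of type $A_{k-1}$. A weight $\nu$ of $V(\tilde\la)$ is {\it thin with marked set $A$} if
\begin{enumerate}[(i)]
\item the roots essential for $\nu$ are exactly those in $\Phi$;
\item the sum of the weight spaces with weights in $\nu+\mZ\Phi$ is the adjoint representation of the corresponding $\SL_k$, and $\nu+\Phi\subseteq\tilde W\tilde\la$.
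\end{enumerate}
For $w\in\tilde W$ we also call $w\nu$ thin, with marked set $w(A)$.
\end{definition}

Thus the positive essential roots of a thin weight are the $\alpha_{ab}$ with both $a$ and $b$ marked.

\begin{exs}\label{thinex}
We shall use two kinds of thin weights.
\begin{enumerate}[(a)]
\item\label{exa} Let $\tilde I=\mZ/N$ and $\tilde\la=\Lambda_0$, and let $\delta$ be the null root. The weights of $V(\Lambda_0)$ are the $\Lambda_0+\gamma-r\delta$ with $\gamma$ in the finite root lattice and $r\geq(\gamma,\gamma)/2$. Equality holds exactly on $\tilde W\Lambda_0$, and $\Lambda_0-\delta$ has multiplicity $N-1$. Hence $\Lambda_0-\delta$ is thin with marked set $\{1,\ldots,N\}$. Its conjugates correspond to the blocks of weight one of the Hecke algebras of the symmetric groups.
\item\label{exb} Suppose that the restriction of $\tilde\la$ to $h_a,\ldots,h_{b-1}$ is the highest root of $\SL_k$. Then $\nu=\tilde\la-\alpha_{ab}$ is thin with marked set $\{a,\ldots,b\}$. Indeed, the sum in (ii) is the $\SL_k$-module generated by the highest weight vector. Moreover, if $\alpha>0$ and $\nu+\alpha$ is a weight, then $\alpha\leq\alpha_{ab}$, so $\alpha\in\Phi$.
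\end{enumerate}
\end{exs}

\begin{prop}\label{marked}
Let $\nu$ be thin with $k$ marked positions. Then $\cL_\nu$ is equivalent to the category of $Z$-modules. The indecomposable projective objects of the categories $\cL_{w\nu}$, $w\in\tilde W$, can be numbered so that the following holds on each of these categories.
\begin{enumerate}[(a)]
\item If $s_j$ exchanges the $c$-th and the $(c+1)$-st marked position, then $F_jE_j\cong P_c\otimes\HOM(P_c,-)$ and $\Theta_j\cong\Tw_c$.
\item Otherwise $\Theta_j$ is an exact equivalence which preserves the numbering.
\end{enumerate}
\end{prop}

\begin{proof}
No root is essential for a weight in $\tilde W\tilde\la$. The corresponding categories are therefore equivalent to $\cL_{\tilde\la}$, the category of vector spaces. Suppose that $\alpha_j$ is essential for a thin weight $\nu$. Let $S_j$ be the simple object of $\cL_{\nu+\alpha_j}$. Then $F_jS_j$ is indecomposable projective, and $E_j\cong S_j\otimes\HOM(F_jS_j,-)$ on $\cL_\nu$. As $\langle\nu,h_j\rangle=0$ and $\nu+2\alpha_j$ is not a weight, $\Theta_j$ is the twist along $F_jS_j$.

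Assume first that $\nu$ satisfies (i) and (ii). By adjunction, $\dim\HOM(F_jS_j,F_{j'}S_{j'})$ is the length of $E_jF_{j'}S_{j'}$. It can be read off from the adjoint representation and is given by \eqref{cartan}. So we have $k-1$ non-isomorphic indecomposable projective objects. There are no others, since the weight space has dimension $k-1$. Biadjointness gives $\HOM(-,F_jS_j)\cong\HOM(F_jS_j,-)^*$, so that the endomorphism algebra of their sum is symmetric. Hence it is $Z$.

For any thin weight $\nu$ in the same orbit let $\gamma_c$ be the positive root joining the $c$-th and the $(c+1)$-st marked position. We claim that the indecomposable projective objects can be numbered so that $[P_c]$ spans the line $\tilde\mg_{-\gamma_c}[\cL_{\nu+\gamma_c}]$. Such a numbering is unique, because the Cartan matrix \eqref{cartan} is invertible. It exists for the weight considered above. If $\alpha_j$ is essential for $\nu$, then $s_j\nu=\nu$. If not, then $s_j$ preserves the order of the marked positions, and $\Theta_j$ is an exact equivalence which acts on $[\cL_\nu]$ as the usual lift of $s_j$, up to sign. It therefore transports the numbering for $\nu$ to one for $s_j\nu$. This proves the claim and (b). Finally, if $\alpha_j=\gamma_c$, then $F_jS_j\cong P_c$ by the definition of the numbering. This gives (a).
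\end{proof}

\section{Deformations of Rickard complexes}\label{deform}
\subsection{Lifting the complexes}
We return to $\cL(\la)$ over $\mk$. Let $R$ be a complete discrete valuation ring with residue field $\mk$, and let $K$ be an algebraic closure of its fraction field. A {\it deformation} is a choice of lifts to $R$ of $q$ and of each parameter, counted with multiplicity. It defines cyclotomic Hecke algebras which are free of finite rank over $R$.

Write $\tilde q$ for the lift of $q$. Consider the orbits of the lifted parameters under $x\mapsto\tilde qx+1$, and let $\tilde I\subset R$ consist of those elements of these orbits which reduce to $I$. The lifted parameters define a dominant weight $\tilde\la$ for $\tilde I$, and the generic fibre of $\cL(\la)$ is $\cL(\tilde\la)$. We write $j\mapsto i$ for the reduction $\tilde I\rightarrow I$. Since $I$ has no loops, distinct vertices with the same reduction are not adjacent. The rules $\tilde\la\mapsto\la$ and $\alpha_j\mapsto\alpha_i$ define the reduction of weights.

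As $R$ is complete, the generalised eigenspace decompositions for the $X_r$ lift to $R$. So the algebra underlying $\cL(\la)_\mu$ lifts to an $R$-algebra $H_\mu^R$, and
\[
(K\otimes_RH_\mu^R)\text{-mod}=\bigoplus_{\nu\mapsto\mu}\cL(\tilde\la)_\nu.
\]
The functors $E_i$ and $F_i$ lift to bimodules which are projective on both sides. Their generic fibres are $\bigoplus_{j\mapsto i}E_j$ and $\bigoplus_{j\mapsto i}F_j$.

\begin{lemma}\label{lift}
The complex $\Theta_i$ lifts to an invertible bounded complex $\Theta_i^R$ of bimodules which are projective on both sides. The generic fibre of the lift of $F_i^{(b)}$ is
\[
\bigoplus_{\sum b_j=b}\ \prod_{j\mapsto i}F_j^{(b_j)},
\]
and similarly for $E_i^{(a)}$.
\end{lemma}

\begin{proof}
In \cite{CR} the divided powers are the images of the symmetriser or of the antisymmetriser $c$ of the finite Hecke algebra. Let $\widehat H$ be the affine Hecke algebra of rank $b$ over $R$, completed at the maximal ideal of the ring of symmetric polynomials given by $(i,\ldots,i)\in\mk^b$. It acts on the lift of $F_i^b$.

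The algebra $\widehat H$ is free of rank $b!^2$ over the completed ring of symmetric polynomials, and $\widehat Hc$ is free of rank $b!$. Modulo the maximal ideal, $\widehat Hc$ is simple by Kato's theorem (see \cite[Section 3]{CR}). By Nakayama's lemma, $\widehat H$ is the full matrix algebra of $\widehat Hc$. As $c$ is nonzero modulo the maximal ideal, $\widehat Hc$ is a direct summand of $\widehat H$. Consequently the image of $c$ on the lift of $F_i^b$ commutes with base change, and that lift is a sum of $b!$ copies of this image. The same holds for $E_i^a$.

The definition of the differential in \cite[Section 6.1]{CR} now makes sense over $R$. Its square vanishes for the same reason as there: the product of the symmetriser and the antisymmetriser in rank two is zero. The unit and counit for $\Theta_i^R$ and its dual are maps of bounded complexes of finite free $R$-modules. They are quasi-isomorphisms over $\mk$, and hence over $R$. Thus $\Theta_i^R$ is invertible.

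Finally, the $F_j$ with $j\mapsto i$ commute. So $(\bigoplus_jF_j)^b$ is a sum of $b!$ copies of the displayed functor, and the Krull-Schmidt theorem for bimodules gives the last statement.
\end{proof}

We denote the generic fibre of $\Theta_i^R$ by $\Theta_i^K$. On a thin weight it can be identified without computing the differential.

\begin{prop}\label{unfold}
Let $\nu$ be a thin weight of $V(\tilde\la)$, let $i\in I$, and put $m_j=\langle\nu,h_j\rangle$ for $j\mapsto i$. On $D^b(\cL(\tilde\la)_\nu)$ we have
\[
\Theta_i^K\cong\Big(\prod_{j\mapsto i}\Theta_j\Big)[s],\qquad\text{where}\quad
s=\min\Big(\sum_{m_j>0}m_j,\ \sum_{m_j<0}|m_j|\Big).
\]
\end{prop}

If there are infinitely many $j$, then almost all factors of this product are the identity.

\begin{proof}
By Lemma~\ref{lift}, the terms of $\Theta_i^K$ are sums of functors $\prod_jF_j^{(b_j)}E_j^{(a_j)}$. The complex splits according to the weight of the target. Let $C$ be the summand with target $(\prod_js_j)\nu$. It is given by the conditions $b_j-a_j=m_j$ for all $j$.

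Consider a nonzero term of $C$. If $\alpha_j$ is not essential for $\nu$, then $\min(a_j,b_j)=0$. If $\alpha_j$ is essential, then $m_j=0$. Moreover, if $\alpha_j$ and $\alpha_{j'}$ are both essential, then they are equal or orthogonal, and so $\nu+\alpha_j+\alpha_{j'}$ is not a weight. Hence the sum of the $a_j$ over the essential $\alpha_j$ is at most one. By Proposition~\ref{marked} we obtain
\[
C\cong G\circ\Big(\bigoplus_{c\in J}P_c\otimes\HOM(P_c,-)\xrightarrow{\ \partial\ }\ID\Big)[s].
\]
Here $G$ is the product of the exact equivalences $\Theta_j$ for the inessential $\alpha_j$. The objects $P_c$, $c\in J$, correspond to the essential $\alpha_j$, and there are no nonzero maps between distinct ones.

Whatever $\partial$ is, the complex in brackets acts on the Grothendieck group as a product of reflections. So $C$ is not acyclic. On the other hand, $\Theta_i^K$ is an equivalence and $\cL(\tilde\la)_\nu$ is a single block. Hence all the other summands of $\Theta_i^K$ are acyclic, and $C$ is fully faithful.

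By adjunction, the $c$-th component of $\partial$ is the evaluation map precomposed with an element $u_c\in\END(P_c)\cong K[x]/(x^2)$. The complex in brackets sends $P_c$ to
\[
P_c\oplus P_c\xrightarrow{\ (u_c,\ u_cx)\ }P_c.
\]
If $u_c$ were not invertible, this would be a direct sum of two non-acyclic complexes, contradicting full faithfulness. So each $u_c$ is invertible. The complex in brackets is then isomorphic to $\prod_{c\in J}\Tw_c$, as required.
\end{proof}

\subsection{The detection theorem}
From now on we assume that the reduction map on the principal component of $\tilde I$ is the natural one. This means the identity of $\{1,\ldots,n-1\}$ in the finite case, and reduction modulo $e$ in the affine case.

\begin{theorem}[Detection Theorem]\label{detect}
Let $\nu$ be a thin weight of $V(\tilde\la)$ with marked set $A$ and reduction $\mu$. Let $\beta$ be a pure braid such that $\Theta_\beta P$ has cohomology only in degree $d$ for all projective $P\in\cL(\la)_\mu$.
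\begin{enumerate}[(a)]
\item The braid $\beta_A$ is a power of the full twist.
\item Suppose that $d=0$, and that the shift $s$ of Proposition~\ref{unfold} vanishes for all $i$ and all weights obtained from $\nu$ by applying products $\prod_{j\mapsto i}s_j$. Then $\beta_A=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing the complexes $\Theta_i^R$ and their duals gives a lift $\Theta_\beta^R$. Then $\Theta_\beta^R(H_\mu^R)$ is a bounded complex of finite free $R$-modules whose reduction has cohomology only in degree $d$. It is therefore homotopy equivalent, over $R$, to a free module placed in degree $d$. It follows that $\Theta_\beta^KP$ has cohomology only in degree $d$ for every projective $P\in\cL(\tilde\la)_\nu$.

We follow $\nu$ and its marked set along the word $\beta$. The product $\prod_{j\mapsto i}s_j$ permutes the positions in the same way as $s_i$. So the marked positions are at every stage those of the strands starting in $A$. By Propositions~\ref{marked} and~\ref{unfold}, a letter $\sigma_i^{\pm1}$ contributes a shift, an exact equivalence preserving the numbering, and one twist $\Tw_c^{\pm1}$ for each crossing of the $c$-th with the $(c+1)$-st marked strand. An exact equivalence which preserves the numbering commutes with each $\Tw_c$. Hence
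\[
\Theta_\beta^K\cong G\circ\Tw_{\beta_A}[t]
\]
on $D^b(\cL(\tilde\la)_\nu)$, for an exact equivalence $G$ and an integer $t$. In the situation of (b) we have $t=0$. Both statements now follow from Proposition~\ref{KST}.
\end{proof}

\section{The faithfulness theorems}\label{main}
\subsection{Blocks of symmetric groups}
Let $I=\mZ/e$ and $\la=\Lambda_0$. Then $H_d^\la$ is the Iwahori-Hecke algebra of $S_d$. For $q=1$ it is $\mk S_d$, and $e$ is the characteristic of $\mk$. The weight categories of $\cL(\Lambda_0)$ are the blocks $\mathcal{B}_{\rho,w}$, labelled by an $e$-core $\rho$ and a weight $w\geq 0$, where $d=|\rho|+ew$.

\begin{theorem}\label{symmetric}
Assume that $\mk$ has characteristic $p>0$. Let $1\neq\beta\in\PBr$ and let $\rho$ be an $e$-core. For all sufficiently large $w$, the braid $\beta$ is not exact in any degree on $\mathcal{B}_{\rho,w}$. In particular, $\Br$ acts faithfully on $D^b(\cL(\Lambda_0))$, and the action on \eqref{sym} is faithful for every prime $p$.
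\end{theorem}

The smallest case shows how the argument works.

\begin{exs}
Let $q=1$, $e=p=2$, and let $\beta$ be the commutator of $\sigma_0^2$ and $\sigma_1^2$. A block of weight at most one has at most one positive essential root, so $\beta$ acts trivially on it. The algebra $\mk S_4$ deforms to the Hecke algebra at $\tilde q=\sqrt{-1}$. Its block of weight one is thin with marked set $A=\{1,2,3,4\}$. Here $\beta_A$ is the commutator of $\sigma_2^2$ and $\sigma_1^2\sigma_3^2$ in the braid group on four strands. It is nontrivial and all its linking numbers vanish. Hence $\beta$ acts nontrivially on $D^b(\mk S_4\text{-mod})$.
\end{exs}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
Let $m$ be the power of $p$ with $m\leq w<pm$, and put $N=em$. Let $R$ be the ring obtained from the Witt vectors of $\mk$ by adjoining a primitive $N$-th root of unity. We can lift $q$ to a primitive $N$-th root of unity $\tilde q\in R$. Indeed, if $q=1$, then $N$ is a power of $p$ and any such root will do. If $q\neq 1$, then $q$ has order $e$ prime to $p$, and we multiply its Teichm\"uller lift by a primitive $m$-th root of unity. We lift the parameter $0$ to $0$. Then $\tilde I=\mZ/N$ and $\tilde\la=\Lambda_0$.

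Choose a partition $\tau$ of $w-m$ whose diagram fits in a square of side $\lceil\sqrt w\rceil$, and put $\kappa_i=\rho_i+e\tau_i$. The partition $\kappa$ has $e$-core $\rho$ and $e$-weight $w-m$. Its rows and columns have length at most
\[
r=|\rho|+e\lceil\sqrt w\rceil.
\]
Since $N>ew/p$, the difference $N-2r$ tends to infinity with $w$. For large $w$ all hooks of $\kappa$ are shorter than $N$, so $\kappa$ is an $N$-core.

Let $\nu$ be the weight of the block over $K$ with $N$-core $\kappa$ and weight one. An $N$-hook contains each residue modulo $e$ exactly $m$ times. Hence $\nu$ reduces to the weight of $\mathcal{B}_{\rho,w}$.

The contents of the boxes of $\kappa$ lie strictly between $-r$ and $r$. A nonempty core is made smaller by the reflection corresponding to any removable box. So the weight of $\kappa$ is $u\Lambda_0$, for a product $u$ of reflections $s_j$ with $-r<j<r$. By Example~\ref{thinex}\eqref{exa}, the weight $\nu=u(\Lambda_0-\delta)$ is thin. Its marked set is
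\[
A=u(\{1,\ldots,N\})\supseteq\{r+1,\ldots,N-r\}.
\]
For large $w$, Lemma~\ref{long} shows that $\beta_A$ is not a power of the full twist. By Theorem~\ref{detect}, $\beta$ is not exact in any degree on $\mathcal{B}_{\rho,w}$.

It remains to consider braids which are not pure. The stabiliser in $W$ of a dominant weight of positive level is finite, and $W$ has no nontrivial finite normal subgroup. So $W$ acts faithfully on the orbit of such a weight, and a braid which is not pure moves some block.
\end{proof}

\subsection{Arbitrary actions of positive level}
\begin{theorem}\label{affine}
Let $\cV$ be a categorical action of $\widehat{\SL}_e$, $e\geq2$, with a highest weight object whose weight $\la$ has level $\ell\geq 1$. Assume that $\ell\geq 2$ or that $\mk$ has positive characteristic. Then every braid $\beta\neq1$ either moves a weight of $[\cV]$, or is pure and not exact in any degree on some $\cV_\mu$.
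\end{theorem}

\begin{proof}
Braids which are not pure are treated as above. Let $\beta$ be pure. If $\ell=1$, we may assume $\la=\Lambda_0$ after rotating the quiver. The statement then follows from Lemma~\ref{reduction} and the proof of Theorem~\ref{symmetric}, which only used the effect of $\Theta_\beta$ on projective objects.

Now let $\la=\Lambda_{i_1}+\cdots+\Lambda_{i_\ell}$ with $\ell\geq 2$. Take $R=\mk[[t]]$ and $\tilde q=q+t$, which has infinite quantum characteristic. Let $L$ be as in Lemma~\ref{long}. Choose integers $c_r\equiv i_r\bmod e$ such that $c_2-c_1\geq L$ and $c_r>c_2$ for $r\geq 3$. We lift the parameters to $[c_1]_{\tilde q},\ldots,[c_\ell]_{\tilde q}$. Then $\tilde I=\mZ$ and $\tilde\la=\Lambda_{c_1}+\cdots+\Lambda_{c_\ell}$.

By Example~\ref{thinex}\eqref{exb}, the weight $\nu=\tilde\la-\alpha_{c_1}-\alpha_{c_1+1}-\cdots-\alpha_{c_2}$ is thin with marked set $A=\{c_1,\ldots,c_2+1\}$. Let $\mu$ be its reduction. If $\beta$ were exact in some degree on $\cV_\mu$, then Lemma~\ref{reduction} and Theorem~\ref{detect} would make $\beta_A$ a power of the full twist. This contradicts the choice of $L$.
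\end{proof}

\begin{remark}
Theorem~\ref{affine} applies to the cyclotomic Hecke algebras of level at least two over any algebraically closed field. It also applies to the unipotent blocks of the finite general linear groups in non-defining characteristic, with the action of \cite[Section 7.3]{CR}, whenever the order of the defining field is not $1$ in $\mk$.
\end{remark}

\subsection{Blocks of parabolic category $\cO$}
We turn to the finite case. Weights are written as $n$-tuples in the basis $\eps_1,\ldots,\eps_n$. We denote by $\mu^+$ the decreasing rearrangement of $\mu$, and by $\omega_i$ the fundamental weights of $\SL_n$, with $\omega_0=\omega_n=0$.

\begin{prop}\label{finite}
Let $\cV$ be a categorical action of $\SL_n$ and let $\mu=u\mu^+$ with $u\in W$. Let $a<b$ be such that $\mu^+-\omega_{a-1}-\omega_b$ is dominant and $V(\mu^++\eps_a-\eps_b)$ occurs in $[\cV]$. Put $A=u(\{a,\ldots,b\})$. If $\beta\in\PBr$ is exact in degree zero on $\cV_\mu$, then $\beta_A=1$.
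\end{prop}

\begin{proof}
Put $\la=\mu^++\eps_a-\eps_b$ and
\[
\la'=\omega_a+\omega_{b-1},\qquad \mu'=\la'-\alpha_{ab}=\omega_{a-1}+\omega_b,\qquad\la''=\mu^+-\mu'.
\]
These weights are dominant, and $\la=\la'+\la''$. We deform $\cL(\la)$ over $R=\mk[[t]]$ with $\tilde q=q$. A parameter $[i]_q$ is lifted to $[i]_q$ if it comes from $\la'$, and to $[i]_q+q^it$ if it comes from $\la''$. Then $\tilde I$ consists of two copies of $I$ and $\tilde\la=(\la',\la'')$; the second copy is absent if $\la''=0$. We take the first copy as the principal component.

By Example~\ref{thinex}\eqref{exb}, the weight $\nu=(u\mu',u\la'')$ is thin with marked set $A$. It reduces to $\mu$. The weights to be considered in Theorem~\ref{detect}(b) are the pairs $(w\mu',w\la'')$ with $w\in W$. Since $\mu'$ and $\la''$ are dominant, the integers $\langle w\mu',h_i\rangle$ and $\langle w\la'',h_i\rangle$ never have opposite signs. So all the shifts $s$ vanish. The statement follows from Lemma~\ref{reduction} and Theorem~\ref{detect}(b).
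\end{proof}

Let $\mathbf{d}=(d_1,\ldots,d_l)$ be a composition of $N$ with all $d_r\leq n$. Consider the parabolic category $\cO$ for $\mathfrak{gl}_N(\mC)$ with Levi subalgebra $\mathfrak{gl}_{d_1}\oplus\cdots\oplus\mathfrak{gl}_{d_l}$. For $\mu\in\mZ_{\geq0}^n$ with sum $N$, let $\cO^{\mathbf d}_\mu$ be the block whose $\rho$-shifted highest weights have $\mu_i$ entries equal to $i$. Up to equivalence, every integral block arises in this way. Translation functors define a categorical action of $\SL_n$ on $\cO^{\mathbf d}=\bigoplus_\mu\cO^{\mathbf d}_\mu$, with
\[
[\cO^{\mathbf d}]\cong\Lambda^{d_1}\mC^n\otimes\cdots\otimes\Lambda^{d_l}\mC^n.
\]
This goes back to \cite{BFK}; see \cite[Section 7.4]{CR} and \cite{BLW}.

Let $\pi$ be the partition whose columns have lengths $d_1,\ldots,d_l$. By skew Howe duality, $V(\la)$ occurs in $[\cO^{\mathbf d}]$ if and only if the partition $\la$ is dominated by $\pi$. In particular, $\cO^{\mathbf d}_\mu\neq 0$ if and only if all the integers
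\[
v_r=\sum_{i\leq r}(\pi_i-\mu_i^+),\qquad 0\leq r\leq n,
\]
are nonnegative. In this case we cut $\{1,\ldots,n\}$ into intervals after each $r$ with $v_r=0$. We call the images of these intervals under a permutation $u$ with $\mu=u\mu^+$ the {\it parts} of the block.

\begin{theorem}\label{catO}
Let $\cO^{\mathbf d}_\mu\neq 0$. For a pure braid $\beta$ on $n$ strands the following are equivalent.
\begin{enumerate}[(a)]
\item $\Theta_\beta\cong\ID$ on $D^b(\cO^{\mathbf d}_\mu)$.
\item $\beta$ is exact in some degree on $\cO^{\mathbf d}_\mu$.
\item $\beta_A=1$ for every part $A$.
\end{enumerate}
Thus $\pi_1(M_\mu)$, which is the product of the pure braid groups of the parts, acts faithfully on $D^b(\cO^{\mathbf d}_\mu)$, even modulo shifts.
\end{theorem}

\begin{exs}
For $\mathbf d=(1,\ldots,1)$ we have $\pi=(N)$. The indices $i$ with $\mu_i>0$ form one part, and the other parts are singletons. So the pure braid group on $n$ strands acts faithfully on every singular integral block of $\cO$ whose stabiliser is a product of $n$ symmetric groups. For $\mathbf d=(2,2)$ and $\mu=(2,1,1,0)$ the parts are $\{1\}$, $\{2,3\}$ and $\{4\}$. Here a pure braid acts trivially if and only if its two middle strands have linking number zero.
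\end{exs}

\begin{proof}[Proof of Theorem~\ref{catO}]
Clearly (a) implies (b). Suppose that $\beta$ is exact in degree $d$. The module $V(\mu^+)$ occurs in $[\cO^{\mathbf d}]$, and no root is essential for its extremal weights. So $\Theta_\beta$ is an exact equivalence of $\cL(\mu^+)_\mu$, and Lemma~\ref{reduction} gives $d=0$.

Let $\{a,\ldots,b\}$ be one of the intervals, with $a<b$. Then $v_{a-1}=v_b=0$ and $v_r>0$ for $a\leq r<b$. If $a>1$, the inequalities $v_{a-2}\geq0$ and $v_a>0$ give
\[
\mu^+_{a-1}\geq\pi_{a-1}\geq\pi_a>\mu^+_a.
\]
In the same way, $\mu^+_b>\pi_b\geq\pi_{b+1}\geq\mu^+_{b+1}$ if $b<n$. Hence $\mu^+-\omega_{a-1}-\omega_b$ is dominant. (This also shows that the parts do not depend on $u$.) Moreover, $\mu^++\eps_a-\eps_b$ is a partition dominated by $\pi$. Proposition~\ref{finite} now gives (c).

Finally, let $i<j$. If $i$ and $j$ lie in different intervals, then $\mu^++\eps_i-\eps_j\not\leq\pi$, so $\alpha_{ij}$ is not essential for $\mu^+$. If both lie in $\{a,\ldots,b\}$, then $\mu^+\pm\alpha_{ij}$ are weights of $V(\mu^++\eps_a-\eps_b)$, being the reductions of the weights $(\mu'\pm\alpha_{ij},\la'')$ from the proof of Proposition~\ref{finite}. So $\alpha_{ij}$ is essential. It follows that $M_\mu$ is the product of the configuration spaces of the parts. By Lemma~\ref{upper}, (c) implies (a).
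\end{proof}

\subsection{Open problems on the kernel for a single block}\label{open}
The essential roots for the block $\mathcal{B}_{\emptyset,w}$ are the $\alpha+r\delta$ with $\alpha$ a finite root and $|r|<w$. By Lemma~\ref{upper}, the action of $\PBr$ on this block factors through the fundamental group of
\[
\{z\in\mC^e\mid z_a-z_b\notin\{1-w,\ldots,w-1\}\text{ for }a\neq b\}.
\]
So the action on one block is never faithful, and it is necessary to let $w$ grow in Theorem~\ref{symmetric}. We do not know whether this smaller group acts faithfully. If $\mk$ has characteristic $p$ and $w$ is a power of $p$, then Theorem~\ref{detect} shows that it would suffice for $z\mapsto(z_a+r)_{1\leq a\leq e,\,0\leq r<w}$ to induce an embedding into the pure braid group on $ew$ strands.

Our method does not reach $\cL(\Lambda_0)$ in characteristic zero. There, a nontrivial deformation of $q$ gives a semisimple generic fibre, which has no thin weights. In finite type, Proposition~\ref{finite} needs a particular constituent of $[\cV]$. It therefore does not determine the kernel on every weight category of every $\cL(\la)$.

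\end{document}
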